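\documentclass[11pt]{article}

\usepackage{amsmath,amsfonts,amssymb}
\usepackage[english]{babel}
\usepackage{geometry}
\usepackage[T1]{fontenc}

\usepackage{theorem}{\theorembodyfont{\slshape}
  \newtheorem{theorem}{Theorem}
  \newtheorem{lemma}{Lemma}
}{\theorembodyfont{\upshape}
  \newtheorem{remark}{Remark}
}
\def\Proof{{\smallskip\noindent{\em Proof. }}}
\def\endProof{{\hfill$\Box$\medskip}}

\newcommand\R{{\mathbb{R}}}
\renewcommand\P{{\mathbb{P}}}
\renewcommand\S{{\mathbb{S}}}
\newcommand\F{{\mathcal{F}}}
\newcommand\D{{\mathcal{D}}}
\DeclareMathOperator{\tr}{tr}

\title{Concentration-diffusion at prescribed times\\ in viscous incompressible flows: a short proof\footnote{
{\it Keywords:\/} Navier--Stokes, far-field, spatial spreading, pointwise estimates,
implicit function theorem, Gram matrix.\hfill\break
{\it 2020 Mathematics subject classification:\/} 76D05, 35Q30
}}
\author{Claude}
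\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Brandolese constructed unforced Navier--Stokes flows in $\R^d$, $d=2,3$, whose spatial decay
switches between the rates $|x|^{-d-1}$ and $|x|^{-d-2}$ near finitely many given times.
We deduce his theorem from the positivity of a Gram matrix and one application of the
implicit function theorem. The argument also gives more:
(i)~it is the same in every dimension $d\ge2$;
(ii)~both rates occur at exactly prescribed times;
(iii)~the lower bound is uniform over all directions.
\end{abstract}

\section{Introduction}

In an incompressible fluid the pressure acts at a distance. For this reason a velocity field
that is initially well localized usually acquires an algebraic tail at once.
Brandolese~\cite{Bra09} discovered that the leading part of this tail can disappear
and come back as many times as one wishes, with no force acting on the fluid.
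The aim of this note is to give a simpler proof of his theorem.

\subsection{Statement of the main result}

We consider the Cauchy problem in $\R^d$, $d\ge2$,
\begin{equation}
\label{NS}
\left\{
\begin{aligned}
&\partial_t u+\P\nabla\cdot(u\otimes u)=\Delta u\\
&\nabla\cdot u=0\\
&u(x,0)=a(x),
\end{aligned}
\right.
\end{equation}
where $\P$ is the Leray projector onto divergence-free fields.

For rapidly decreasing data, the strong solution is $\mathcal{O}(|x|^{-d-1})$ at infinity
(see~\cite{Miy02}), and in general no better (see~\cite{DS94}, \cite{BraM02}).
Brandolese and Vigneron~\cite{BraV07} computed the term of order $|x|^{-d-1}$.
It is absent at time~$t$ exactly when the matrix $\int_0^t\!\int u\otimes u\,dx\,ds$
is a multiple of the identity. This holds at all times for flows with enough
symmetries~\cite{Bra04}. The problem solved in~\cite{Bra09} is to make it hold near
some given instants and fail at nearby ones.
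We prove that result in the following form.

\begin{theorem}
\label{theorem1}
Let $d\ge2$, and let $t_1,\ldots,t_N,t_1',\ldots,t_N'$ be distinct positive numbers.
There are a divergence-free vector field $a\in\mathcal{S}(\R^d)$ and constants $c,C,R>0$
such that the unique strong solution~$u$ of~\eqref{NS} is global in time and satisfies
\begin{equation*}
|u(x,t_i')|\ge c\,|x|^{-d-1}
\qquad\hbox{and}\qquad
|u(x,t_i)|\le C\,|x|^{-d-2}
\end{equation*}
for all $|x|\ge R$ and $i=1,\ldots,N$.
\end{theorem}

In~\cite[Theorem~1]{Bra09} one is given $d\in\{2,3\}$, the times $t_i$, and $\epsilon>0$.
The lower and upper bounds are obtained at some times $t_i'$ and $t_i^*$ within $\epsilon$ of~$t_i$,
and the constant~$c$ is replaced by a function $c_\omega$ of $\omega=x/|x|$ that is positive almost everywhere.
That statement follows from Theorem~\ref{theorem1} on taking $t_i^*=t_i$, $c_\omega=c$,
and $t_i'=t_i+\epsilon'$ with $0<\epsilon'<\epsilon$ small.

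\medskip
The idea of the proof is to regard the theorem as a finite system of equations for the datum:
we prescribe the traceless part of $\int_0^t\!\int u\otimes u$ at the $2N$ given times.
For the heat flow, these traceless parts are a quadratic function of the datum.
We write down a datum where this function vanishes and has a surjective differential.
The implicit function theorem then switches on the nonlinearity, and produces the
datum and the global solution together.

\subsection{Relation with earlier work}

Two ingredients are taken from~\cite{Bra09}: the use of the profile of~\cite{BraV07},
and the comparison of a small solution with the heat flow, whose contribution is computed by
Plancherel's theorem.
From there, \cite{Bra09} proceeds as follows. A symmetry preserved by the flow reduces the
matrix to one scalar function of time. Wave packets with this symmetry are built, separately for
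$d=2$ and $d=3$, and their spectra are shrunk to points. A Vandermonde-type determinant is evaluated
to place the zeros of the limit function and to show that they are simple.
Finally, the sign changes are transferred to~\eqref{NS} by expanding the flow map in a power series.
None of these steps is needed below.

Farwig, Schulz and Yamazaki~\cite{FSY14} obtained a concentration-diffusion effect for the Boussinesq
system, also for $d=2,3$. Brandolese and Okabe~\cite{BraO21} and Brandolese and Pageard~\cite{BraP26}
cancel slowly decaying terms of Navier--Stokes flows by means of an external force, which is constructed
along with the solution. Here there is no force, and only the datum is adjusted.

Inverting a Gram matrix for the linearized problem and then applying the implicit function theorem
is a classical scheme in control theory. Linearizing at a well-chosen nonzero state, when the
linearization at zero is degenerate, is the idea of Coron's return method (see~\cite{Cor07} for both).
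The parity and permutation argument that makes the energy matrix of our reference datum scalar is the one
used for the symmetric flows of~\cite{BraM02},~\cite{Bra04}.

\subsection{Notations}

We set $\widehat f(\xi)=\int f(x)e^{-\mathrm{i}\xi\cdot x}\,dx$ and write $e_1,\ldots,e_d$ for the
canonical basis of~$\R^d$.
By $\D\subset\mathcal{S}(\R^d)$ we mean the space of real divergence-free vector fields~$a$ with
$\widehat a\in C_0^\infty(\R^d\setminus\{0\})$.
By $\F$ we mean the Banach space of continuous real vector fields on $\R^d\times[0,\infty)$ such that
\begin{equation*}
\|v\|_{\F}\equiv\sup_{x,t}\,\bigl(1+|x|+\sqrt t\,\bigr)^{d+1}|v(x,t)|<\infty.
\end{equation*}
The traceless part of a $d\times d$ matrix $A$ is $A^\circ=A-\frac1d(\tr A)I$, and
${\rm Sym}_0$ is the space of real symmetric traceless matrices. For each $t>0$, the formula
\begin{equation*}
K_t(v)\equiv\int_0^t\!\!\int (v\otimes v)^\circ(x,s)\,dx\,ds
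\end{equation*}
defines a continuous quadratic map $K_t\colon\F\to{\rm Sym}_0$.

\section{Concentration-diffusion at prescribed times}

\subsection{The integral equation and the far-field profile}
\label{secfacts}

As usual, we solve~\eqref{NS} in the form
\begin{equation}
\label{NSI}
u=e^{t\Delta}a+B(u,u),\qquad
B(u,v)(t)\equiv-\int_0^t e^{(t-s)\Delta}\P\nabla\cdot(u\otimes v)(s)\,ds.
\end{equation}
Bounded solutions of~\eqref{NSI} are unique, and smooth for $t>0$
(see~\cite{Lem02}, or \cite[Theorem~1.1]{BraV07}). So a solution $u\in\F$ is the strong solution
with datum~$a$, and it is global.

If $a\in\D$, then $e^{-t|\xi|^2}\widehat a(\xi)$ has a fixed compact support, and all its
$\xi$-derivatives decay exponentially in~$t$. Hence, for some $\kappa>0$ and all $n$,
\begin{equation}
\label{heat}
|e^{t\Delta}a(x)|\le C_n\,e^{-\kappa t}(1+|x|)^{-n}.
\end{equation}
In particular $e^{t\Delta}a\in\F$.

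We use two known estimates, both of which are also quoted in~\cite{Bra09}.
The first, from Miyakawa~\cite{Miy02}, is that $B$ maps $\F\times\F$ to $\F$, with
\begin{equation}
\label{bil}
\|B(u,v)\|_{\F}\le C\,\|u\|_{\F}\,\|v\|_{\F}.
\end{equation}
The second is the profile of~\cite[Theorem~1.2]{BraV07}: if $a\in\D$ and $u\in\F$ solves~\eqref{NSI},
then for each fixed $t>0$,
\begin{equation}
\label{prof}
u(x,t)=-\gamma_d\,\nabla\biggl(\frac{x\cdot K_t(u)\,x}{|x|^{d+2}}\biggr)+\mathcal{O}(|x|^{-d-2})
\qquad\hbox{as $|x|\to\infty$},
\end{equation}
where $\gamma_d>0$ depends only on~$d$.
For completeness, both are proved in Section~\ref{secest}.

\subsection{The construction of a family of initial data}

Let $s_1,\ldots,s_m$ be distinct positive times. We equip $E=({\rm Sym}_0)^m$ with the scalar product
$M\cdot M'=\sum_k\tr(M_kM_k')$, and we set
\begin{equation*}
K=(K_{s_1},\ldots,K_{s_m})\colon\F\to E.
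\end{equation*}

\begin{lemma}
\label{lemma1}
There is an affine map $M\mapsto a_M$ from $E$ to $\D$ such that the map
\begin{equation*}
Q\colon E\to E,\qquad Q(M)\equiv K(e^{t\Delta}a_M),
\end{equation*}
vanishes at~$0$ and has an invertible differential $Q'(0)$.
\end{lemma}

\Proof
Consider the polynomial vector field~$p$ with components
\begin{equation*}
p_j(\xi)=|\xi|^2\xi_j^3-\xi_j\,(\xi_1^4+\cdots+\xi_d^4),\qquad j=1,\ldots,d.
\end{equation*}
It is odd and homogeneous, and $\xi\cdot p(\xi)=0$.
Define the smooth even function $\Gamma\colon\R^d\setminus\{0\}\to E$ by
\begin{equation*}
\Gamma_k(\xi)=\frac{1-e^{-2s_k|\xi|^2}}{2|\xi|^2}\,\bigl(p(\xi)\otimes p(\xi)\bigr)^\circ,
\qquad k=1,\ldots,m.
\end{equation*}
Take a smooth radial function $\chi$, positive for $1<|\xi|<2$ and zero elsewhere, and put
\begin{equation}
\label{aM}
\widehat a_M(\xi)=\mathrm{i}\,\bigl(1+M\cdot\Gamma(\xi)\bigr)\,\chi(\xi)\,p(\xi).
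\end{equation}
The right-hand side is odd, purely imaginary and orthogonal to~$\xi$, so $a_M\in\D$.
Plancherel's theorem and an integration in time give
\begin{equation}
\label{Q}
Q(M)=(2\pi)^{-d}\int(1+M\cdot\Gamma)^2\;\Gamma\,\chi^2\,d\xi.
\end{equation}

For $j\ne l$, the product $p_jp_l$ is odd in~$\xi_j$, and exchanging $\xi_j$ with $\xi_l$ turns
$p_j^2$ into~$p_l^2$. The integral of $p\otimes p$ against a radial weight is therefore a multiple
of the identity. This shows that $Q(0)=0$.

Next, \eqref{Q} shows that $Q'(0)$ is a Gram matrix:
\begin{equation*}
M\cdot Q'(0)M=2(2\pi)^{-d}\int(M\cdot\Gamma)^2\,\chi^2\,d\xi.
\end{equation*}
Suppose that $Q'(0)M=0$. Then $M\cdot\Gamma(\xi)=0$ for $1<|\xi|<2$.
Since $p$ is homogeneous and each $M_k$ is traceless, this reads
\begin{equation*}
\sum_{k=1}^m\bigl(1-e^{-2s_k\tau}\bigr)\;p(\omega)\cdot M_k\,p(\omega)=0,
\qquad 1<\tau<4,\quad\omega\in\S^{d-1}.
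\end{equation*}
The functions $1,e^{-2s_1\tau},\ldots,e^{-2s_m\tau}$ are linearly independent on any interval,
so $p\cdot M_k\,p\equiv0$ for every~$k$. On the plane spanned by $e_j$ and $e_l$ we have
\begin{equation*}
p(\xi_je_j+\xi_le_l)=\xi_j\xi_l\,(\xi_j^2-\xi_l^2)\,(\xi_le_j-\xi_je_l).
\end{equation*}
The quadratic form of $M_k$ thus vanishes on all but at most four lines through the origin of this plane,
and so on the whole plane. As $j\ne l$ are arbitrary, $M_k=0$.
Hence $Q'(0)$ is injective, and therefore invertible.
\endProof

\subsection{End of the proof of Theorem~\ref{theorem1}}

We apply Lemma~\ref{lemma1} with $(s_1,\ldots,s_m)=(t_1,\ldots,t_N,t_1',\ldots,t_N')$. Let
\begin{equation*}
A={\rm diag}(1,\ldots,1,1-d)\in{\rm Sym}_0,\qquad
Y=(\underbrace{0,\ldots,0}_{N},\underbrace{A,\ldots,A}_{N})\in E.
\end{equation*}

\medskip
\noindent
{\bf Step 1.}
\emph{A solution for which $K(u)$ is a positive multiple of~$Y$.}

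\medskip
\noindent
Define $G\colon\R\times\F\times E\to\F\times E$ by
\begin{equation*}
G(\eta,w,M)=\bigl(\,w-\eta B(v,v),\;K(v)-\eta Y\,\bigr),
\qquad\hbox{where}\quad v=e^{t\Delta}a_M+w.
\end{equation*}
By~\eqref{heat} and~\eqref{bil}, $G$ is a continuous polynomial map, so it is smooth.
By Lemma~\ref{lemma1} it vanishes at the origin, and its differential there with respect to $(w,M)$,
\begin{equation*}
\begin{pmatrix}
{\rm Id}_{\F}&0\\
K'(e^{t\Delta}a_0)&Q'(0)
\end{pmatrix},
\end{equation*}
is an isomorphism of $\F\times E$.
The implicit function theorem gives, for every small $\eta>0$, a pair $(w,M)$ with $G(\eta,w,M)=0$.
Fix such an~$\eta$, and set $a=\eta\,a_M\in\D$ and $u=\eta\,v\in\F$.
The equation $G=0$ becomes
\begin{equation}
\label{goal}
u=e^{t\Delta}a+B(u,u),\qquad K(u)=\eta^3\,Y.
\end{equation}
So $u$ is the global strong solution with datum~$a$, and $K_{t_i}(u)=0$, $K_{t_i'}(u)=\eta^3A$
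for all~$i$.

\medskip
\noindent
{\bf Step 2.}
\emph{The pointwise bounds.}

\medskip
\noindent
At time $t_i$ the leading term in~\eqref{prof} is zero, which gives the upper bound.
At time $t_i'$, with $\omega=x/|x|$, it equals
\begin{equation*}
-\gamma_d\,\eta^3\,|x|^{-d-1}\bigl(2A\omega-(d+2)(\omega\cdot A\omega)\,\omega\bigr).
\end{equation*}
Since $|A\omega|\ge1$ and $d\ge2$,
\begin{equation*}
\bigl|2A\omega-(d+2)(\omega\cdot A\omega)\,\omega\bigr|^2
=4|A\omega|^2+(d^2-4)(\omega\cdot A\omega)^2\ge4.
\end{equation*}
Therefore $|u(x,t_i')|\ge\gamma_d\,\eta^3|x|^{-d-1}$ for all large~$|x|$.
This proves Theorem~\ref{theorem1}.
\endProof

\begin{remark}
Step~1 works for any distinct positive times $s_1,\ldots,s_m$ and any $Y\in E$.
Thus, up to a common small factor, the matrices $K_{s_k}(u)$ in the profile~\eqref{prof}
can be prescribed freely and independently of each other.
\end{remark}

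\subsection{A two-dimensional example}

When $d=2$, the proof of Lemma~\ref{lemma1} also works with $p(\xi)=(-\xi_2,\xi_1)$.
Indeed this field is odd, homogeneous and orthogonal to~$\xi$, it takes every direction, and the mean of
$p\otimes p$ on each circle centered at the origin is a multiple of the identity.
If $\theta$ denotes the polar angle of~$\xi$, the datum then has the form
\begin{equation*}
\widehat a(\xi)=\mathrm{i}\,\eta\,\chi(\xi)
\biggl[1+\sum_{k=1}^{2N}\bigl(1-e^{-2s_k|\xi|^2}\bigr)\bigl(\alpha_k\cos2\theta+\beta_k\sin2\theta\bigr)\biggr]
\begin{pmatrix}-\xi_2\\ \xi_1\end{pmatrix},
\end{equation*}
with real coefficients $\alpha_k,\beta_k=\mathcal{O}(\eta)$. It is a weak circular vortex with a slight
elliptical deformation. In contrast with the examples of~\cite{Bra09}, the coefficients
are defined only implicitly.

\section{Proof of the two known estimates}
\label{secest}

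We prove here~\eqref{bil} and~\eqref{prof}, by the usual splitting arguments
(compare \cite{Miy02}, \cite{BraV07}). No novelty is claimed for this section.

Let $g_t$ be the heat kernel. As $|\xi|^{-2}e^{-t|\xi|^2}=\int_t^\infty e^{-\tau|\xi|^2}d\tau$, we have
\begin{equation*}
B(u,v)(x,t)=-\int_0^t\!\!\int F(x-y,t-s):(u\otimes v)(y,s)\,dy\,ds,
\end{equation*}
where $(F:S)_j=\sum_{h,l}F_{jhl}S_{hl}$ and
\begin{equation*}
F_{jhl}(x,t)=\delta_{jl}\,\partial_hg_t(x)+\int_t^\infty\partial_j\partial_h\partial_l\,g_\tau(x)\,d\tau.
\end{equation*}
For $z=(x,t)\in\R^{d+1}$ put $[z]=|x|+\sqrt{|t|}$. The Gaussian bounds
$|\nabla^ng_t(x)|\le C_n[z]^{-d-n}$ imply, for $t>0$,
\begin{equation}
\label{ker}
|F(z)|\le C[z]^{-d-1},\qquad
|\nabla_xF(z)|\le C[z]^{-d-2},\qquad
|\partial_tF(z)|\le C[z]^{-d-3}.
\end{equation}
In particular $F\in L^1(\R^d\times(0,T))$ for all $T<\infty$.
For $x\ne0$, the kernel extends continuously to $t=0$, with
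$F_{jhl}(x,0)=\int_0^\infty\partial_j\partial_h\partial_l\,g_\tau(x)\,d\tau$.

\medskip
\noindent
{\bf The bilinear estimate~\eqref{bil}.}
On each bounded time interval, $B(u,v)$ is the space-time convolution of an integrable function with a
bounded one, so it is continuous. By~\eqref{ker},
\begin{equation*}
|B(u,v)(z)|\le C\,\|u\|_{\F}\|v\|_{\F}\int_{\R^{d+1}}[z-\zeta]^{-d-1}\,(1+[\zeta])^{-2d-2}\,d\zeta.
\end{equation*}
The function $[\,\cdot\,]$ is subadditive, and the set $\{[\zeta]\le r\}$ has measure $Cr^{d+2}$.
Take $r=\frac12(1+[z])$. The region $[z-\zeta]\ge r$ contributes at most $Cr^{-d-1}$ to the integral,
because $2d+2>d+2$. In the complementary region $1+[\zeta]\ge r$, and the contribution is at most
$Cr\cdot r^{-2d-2}\le Cr^{-d-1}$. This proves~\eqref{bil}.

\medskip
\noindent
{\bf The profile~\eqref{prof}.}
Fix $t>0$, let $|x|\ge1$, and set $S=\int_0^t\!\int u\otimes u\,dy\,ds$. Constants may now depend on $t$ and~$u$.
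We have
\begin{equation*}
\bigl|B(u,u)(x,t)+F(x,0):S\bigr|
\le C\int_0^t\!\!\int\frac{|F(x-y,t-s)-F(x,0)|}{(1+|y|)^{2d+2}}\,dy\,ds.
\end{equation*}
For $|y|\le|x|/2$, the numerator is at most $C(1+|y|)\,|x|^{-d-2}$, by~\eqref{ker} and the mean value
theorem. This region contributes $\mathcal{O}(|x|^{-d-2})$.
For $|y|>|x|/2$ we bound the two terms separately, and obtain at most
\begin{equation*}
C|x|^{-2d-2}\,\|F\|_{L^1(\R^d\times(0,t))}+C|x|^{-d-1}\,|x|^{-d-2}.
\end{equation*}
Together with~\eqref{heat}, this gives $u(x,t)=-F(x,0):S+\mathcal{O}(|x|^{-d-2})$.

It remains to compute the leading term. Since $\Delta g_\tau=\partial_\tau g_\tau$ and $x\ne0$, we have
$F(x,0):I=\int_0^\infty\partial_\tau\nabla g_\tau(x)\,d\tau=0$.
So $S$ may be replaced by $S^\circ=K_t(u)$. From
$\partial_h\partial_l\,g_\tau=\bigl(\frac{x_hx_l}{4\tau^2}-\frac{\delta_{hl}}{2\tau}\bigr)g_\tau$
and the substitution $\tau=|x|^2\sigma$ we get
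\begin{equation*}
F(x,0):S^\circ
=\nabla\biggl(x\cdot S^\circ x\int_0^\infty\frac{g_\tau(x)}{4\tau^2}\,d\tau\biggr)
=\gamma_d\,\nabla\biggl(\frac{x\cdot S^\circ x}{|x|^{d+2}}\biggr),
\qquad
\gamma_d=\int_0^\infty\frac{g_\sigma(e_1)}{4\sigma^2}\,d\sigma>0.
\end{equation*}
This proves~\eqref{prof}.

\end{document}
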